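\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\field}{\mathbb{F}}
\newcommand{\Ver}{\textsf{V}}
\newcommand{\Pro}{\textsf{P}}
\newcommand{\univ}{\mathcal{U}}
\newcommand{\lam}{\mathcal{L}}
\newcommand{\tuplesum}{\textsc{TupleSum}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Streaming Verification of Weighted Matchings with One Sum-Check}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a streaming interactive proof (SIP), a verifier with little memory reads its input once and then questions an untrusted prover. Abdullah, Daruki, Dutta Roy and Venkatasubramanian gave a SIP for exact maximum weight matching in general graphs under edge insertions and deletions. It uses $O(\log n)$ rounds, $O(\log^2 n)$ bits of space and $O((\rho+\log n)\log n)$ bits of communication, where $\rho$ is the number of edges in an optimal matching. We give a short proof of this theorem and of its constant-round version. We replace the laminar family of odd sets in the dual solution by a linear order and one height per vertex. Optimality then comes down to an inequality involving one edge and one further vertex, and a single sum-check verifies the matching and its optimality together.
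\end{abstract}

\section{Introduction}

A client that cannot store a large graph may still want to be sure of what a server has computed on it. Streaming interactive proofs \cite{CTY} make this possible: the client (the \emph{verifier}) keeps a small sketch of the edge stream and later uses it to test the claims of the server (the \emph{prover}). The central result of Abdullah et al.\ \cite{ADRV} is that a maximum weight matching in a general graph can be verified exactly in this model, with polylogarithmic space and little more communication than it takes to write the matching down.

In this paper we give a simpler proof of that result, with the same input model, the same bounds and perfect completeness. Table~\ref{tab:results} lists the bounds, and Theorem~\ref{thm:main} is the formal statement. Bipartite and unweighted matching are special cases. We do not revisit the results of \cite{ADRV} on spanning trees and TSP.

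\begin{table}[htbp]
\centering
\begin{tabular}{c|c|c}\hline
Rounds & Verifier Space & Communication\\ \hline
$O(\log n)$ & $\log^2 n$ & $(\rho+\log n)\log n$\\
$O(\gamma)$, for any constant $\gamma$ & $\log n$ & $(\rho+n^{1/\gamma})\log n$\\ \hline
\end{tabular}
\caption{The cost in bits, up to constant factors, of verifying a maximum weight matching with $\rho$ edges. Both rows come from the same protocol.}
\label{tab:results}
\end{table}

\paragraph*{Significance of the Simplification.}
The verifier of \cite{ADRV} has a series of separate tasks. It runs a subset protocol to see that the matching lies in the graph. It fingerprints replayed lists to see that the matching edges are disjoint and the dual sets are laminar. It checks that these sets are odd and computes the dual objective from them. Finally, it counts satisfied dual constraints with an inverse-frequency protocol, using wild-card updates to two kinds of nine-coordinate tuples.

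Our verifier reads one list of vertex labels and checks one sum. It never sees an odd set, and it has no laminarity test, parity test or fingerprint. The soundness of the labels follows from a direct counting argument. The only result we use without proof is the Cunningham--Marsh duality theorem, on which \cite{ADRV} also relies, and we need it only to show that an honest prover has labels to send.

The new encoding also covers a case that the earlier description leaves out. The protocol in the arXiv version of \cite{ADRV} presents the laminar family as a disjoint union of chains, called claws. An optimal laminar family may be forced to branch, as the example at the end of Section~\ref{sec:certificate} shows. Our argument applies to every laminar family.

\section{Related Work}

\paragraph*{Streaming verification.}
The sum-check protocol is due to Lund, Fortnow, Karloff and Nisan \cite{LFKN}. Cormode, Thaler and Yi \cite{CTY} showed how to run it with a streaming verifier, and Lemma~\ref{lem:tuple} below is a routine variant of their inner product protocol. They also adapted the general protocol for low-depth circuits of \cite{GKR} to streams, with larger polylogarithmic costs. Placing numerical values in the \emph{index} of a vector, so that comparing them does not raise the degree, is the flattening idea of \cite{ADRV}, and we keep it.

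\paragraph*{Verifying matchings.}
When the prover sends only one message, the product of space and communication for matching is $\Omega(n^2)$ \cite{CCMT}. Schemes in that model for maximum \emph{cardinality} matching, based on the Tutte--Berge formula, appear in \cite{CMT,Thaler,CGT}; see \cite{DFPR} for a model in which the certificate precedes the stream. Like us, Thaler \cite{Thaler} counts the edges that violate a claimed vertex labeling. Short vertex labels also certify bipartite weighted matchings in distributed networks \cite{GS} and, by recent work, maximum flows \cite{Trabelsi}. For weighted matching in general graphs, we know of no proof of the bounds in Table~\ref{tab:results} later than \cite{ADRV}.

\paragraph*{Representing blossoms.}
The odd-set dual is due to Edmonds \cite{Edmonds}, and its integral laminar form to Cunningham and Marsh \cite{CM}. Listing the vertices of nested blossoms consecutively, base first, is a standard device in implementations of Edmonds' algorithm \cite{GMG,DPS}. The link between common ancestors and range minima is also classical \cite{GBT,BFC}. What we add is that, in this order, the dual can be recorded by heights that \emph{agree across matched edges}, and that this agreement makes every structural test unnecessary.

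\section{Preliminaries}

A SIP has a prover \Pro\ and a verifier \Ver\ with private randomness. Both read the input stream, after which they exchange messages. \Ver\ reads each message as a stream, and finally outputs a value or rejects. We require that an honest prover always makes \Ver\ output the correct value, and that no prover makes \Ver\ output a wrong value with probability more than $1/3$.

\paragraph*{Input Model.}
The vertex set is $[n]=\{1,\dots,n\}$ with $n\ge2$. Weights are integers between $0$ and $W=n^c$, for a constant integer $c\ge1$. A stream update inserts or deletes a weighted edge $(u,v,w)$ with $u<v$. As in \cite{ADRV}, an edge is inserted or deleted together with its whole weight, and at the end every edge has multiplicity $0$ or $1$. We write $w(uv)$ for the weight of an edge of the final graph, and $\rho$ for the least number of edges in a maximum weight matching. In particular, $\rho$ is at most the maximum cardinality of a matching.

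\paragraph*{Costs.}
A SIP has cost $(S,C)$ if \Ver\ uses $O(S)$ bits of space and exchanges $O(C)$ bits with the honest prover. As in \cite{ADRV}, the number of rounds is counted up to a constant factor. Logarithms are to base $2$.

\section{Overview of our Techniques}

Sum-check handles any condition that involves a constant number of short records at a time. The dual constraint for an edge $uv$ is not of this kind, since it sums over all the odd sets that contain $u$ and $v$.

To remove this sum, lay the vertices on a line so that each odd set is an interval. Give each vertex $x$ a height, namely the total dual weight of the sets that contain both $x$ and its predecessor. The sum for $uv$ is now the smallest height met on the way from $u$ to $v$. A lower bound on a minimum can be tested one term at a time, so each test involves only an edge and one more vertex.

It remains to stop a dishonest prover from using heights that describe even sets. If every odd set begins with its base, then the two ends of a matched edge have the same height. We make this a requirement. The tests on the matched edges then force every maximal stretch of high vertices to be a union of matched pairs, which is all that soundness needs.

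\section{A Useful Protocol}

A \emph{record} is an element of $\univ=\{0,\dots,W\}^5$. A stream of insertions and deletions \emph{presents} a set $A\subseteq\univ$ if the net count of each record is $1$ for members of $A$ and $0$ otherwise.

\begin{lemma}[\tuplesum; after \cite{LFKN,CTY}]\label{lem:tuple}
Fix a constant $k$ and a function $\varphi:\univ^k\to\{-2,\dots,2\}$ computable in $O(\log n)$ space. Suppose that streams presenting $A_1,\dots,A_k\subseteq\univ$, and an integer $K$, reach \Ver\ before it sends any message. For every integer $1\le\gamma\le\lceil\log n\rceil$, the claim
\[
\sum_{x\in A_1\times\dots\times A_k}\varphi(x)=K
\]
can be verified in $O(\gamma)$ rounds with cost $(\gamma\log n,\ \gamma n^{1/\gamma}\log n)$. A true claim is always accepted, and a false one with probability at most $1/n^2$.
\end{lemma}

\begin{proof}
Let $q=\lceil n^{1/\gamma}\rceil$ and $H=\{0,\dots,q-1\}$. Write each record as $b=5(c+1)\gamma$ digits in base $q$, let $d=kb$, and extend $\varphi$ by zero to $H^d$. Take a prime field $\field$ of size polynomial in $n$ and larger than both $4|\univ|^k$ and $2dqn^2$. \Ver\ rejects if $|K|>2|\univ|^k$. Otherwise the claim holds over the integers exactly when it holds in $\field$.

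For a string $x$ over $H$ and a function $f$ on strings of that length, put
\[
\chi_x(X)=\prod_j\ \prod_{s\in H\setminus\{x_j\}}\frac{X_j-s}{x_j-s},
\qquad
\tilde f(X)=\sum_x f(x)\chi_x(X).
\]
Then $\tilde f$ agrees with $f$ on these strings and has degree less than $q$ in each variable. Identify each $A_i$ with its indicator function, and split $d$ variables into blocks $X^1,\dots,X^k$ of length $b$. The polynomial
\[
g(X)=\tilde\varphi(X)\,\tilde A_1(X^1)\cdots\tilde A_k(X^k)
\]
has degree less than $2q$ in each variable, and the claim says that $\sum_{x\in H^d}g(x)=K$.

Before the streams begin, \Ver\ picks a secret uniform point $r\in\field^d$, with blocks $r^1,\dots,r^k$. It maintains $\tilde A_i(r^i)$ by adding $\pm\chi_x(r^i)$ for each insertion or deletion of $x$. It computes $\tilde\varphi(r)$ by running through $H^d$ with an $O(\log n)$-bit counter. Thus \Ver\ knows $g(r)$.

The parties now run sum-check, starting from $K_0=K$. In round $j=1,\dots,d$, \Pro\ sends a polynomial $g_j$ of degree less than $2q$, which should be
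\[
G_j(T)=\sum_{x\in H^{d-j}}g(r_1,\dots,r_{j-1},T,x).
\]
\Ver\ checks that $\sum_{s\in H}g_j(s)=K_{j-1}$, sets $K_j=g_j(r_j)$, and reveals $r_j$. At the end it checks that $K_d=g(r)$. An honest prover with a true claim passes every check.

Call $K_j$ \emph{correct} if it equals $\sum_{x\in H^{d-j}}g(r_1,\dots,r_j,x)$. If $K_{j-1}$ is incorrect and the check in round $j$ passes, then $g_j\ne G_j$. Since $r_j$ was hidden when $g_j$ was chosen, $K_j$ is then correct with probability at most $2q/|\field|$. Acceptance requires $K_d$ to be correct, so a false claim is accepted with probability at most $2dq/|\field|\le1/n^2$.

The parties exchange $O(dq)$ field elements. Both $g_j(r_j)$ and $\sum_s g_j(s)$ are linear in the coefficients of $g_j$, so \Ver\ can accumulate them as the coefficients arrive. It therefore stores only $r$ and $O(1)$ further numbers of $O(\log n)$ bits.
\end{proof}

\section{A Certificate for Maximum-Weight Matching}\label{sec:certificate}

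A \emph{labeling} gives each vertex $v$ four integers in $\{0,\dots,W\}$: a mate $m_v$, a position $\pi_v$, a potential $y_v$ and a height $h_v$. Let $\prec$ order the vertices by position, with ties broken by vertex number. An edge $uv$ with $u\prec v$ \emph{spans} the vertices $x$ with $u\prec x\preceq v$. An edge $uv$ is \emph{paired} if
\[
m_u=v,\qquad m_v=u,\qquad h_u=h_v,\qquad w(uv)=y_u+y_v+h_v.
\]
Each vertex names only one mate, so in any labeling the paired edges form a matching. Call a vertex $v$ \emph{active} if $(m_v,y_v,h_v)\neq(0,0,0)$. The labeling is a \emph{certificate} if
\begin{enumerate}
\item[(C1)] every active vertex lies on a paired edge, and
\item[(C2)] $w(uv)\le y_u+y_v+h_x$ whenever an edge $uv$ spans a vertex $x$.
\end{enumerate}

\begin{lemma}\label{lem:sound}
The paired edges of a certificate form a maximum weight matching $M$, and $w(M)=\sum_v(y_v+h_v/2)$.
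\end{lemma}

\begin{proof}
The formula for $w(M)$ follows from (C1). For an edge $e$, let $h(e)$ be the least height of a vertex that $e$ spans. By (C2), every edge satisfies $w(uv)\le y_u+y_v+h(uv)$. For $uv\in M$ with $u\prec v$ this gives $h(uv)\ge h_v$. Since $uv$ spans $v$, we get
\begin{equation}\label{eq:mates}
h(uv)=h_u=h_v\qquad\text{for all }uv\in M.
\end{equation}

Let $N$ be any matching, and fix an integer $s\ge1$. A \emph{run} is a maximal interval of $\prec$ in which all heights are at least $s$. A vertex in a run $R$ is active, so it lies on an edge $e\in M$. By \eqref{eq:mates}, both ends of $e$ and all vertices between them have height at least $s$, so $e$ lies within $R$. Hence $R$ is the disjoint union of $|R|/2$ edges of $M$, each with $h(e)\ge s$.

Now let $e\in N$ have $h(e)\ge s$. The vertices it spans lie in one run $R$, so both its ends lie in the set formed by $R$ and the vertex just before $R$, if there is one. This set has at most $|R|+1$ vertices and $|R|$ is even, so it contains at most $|R|/2$ edges of $N$. Summing over runs,
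\[
|\{e\in N:h(e)\ge s\}|\ \le\ |\{e\in M:h(e)\ge s\}|.
\]
Summing over $s\ge1$ gives $\sum_{e\in N}h(e)\le\sum_{e\in M}h(e)$. Therefore
\[
w(N)\ \le\ \sum_v y_v+\sum_{e\in N}h(e)\ \le\ \sum_v y_v+\sum_{e\in M}h(e)\ =\ w(M).\qedhere
\]
\end{proof}

To show that certificates exist we use matching duality. A family of sets is \emph{laminar} if any two members are disjoint or nested.

\begin{theorem}[Cunningham and Marsh \cite{CM}; see {\cite[Chapter 25]{Schrijver}}]\label{thm:cm}
For a graph with nonnegative integer weights, there are integers $y_v\ge0$, a laminar family $\lam$ of odd vertex sets of size at least $3$, and integers $z_U>0$ for $U\in\lam$, with the following properties. Every edge satisfies
\[
w(uv)\le y_u+y_v+z(uv),\qquad\text{where }z(uv)=\sum_{U\in\lam:\ u,v\in U}z_U,
\]
and the maximum weight of a matching equals $\sum_v y_v+\sum_{U\in\lam}z_U(|U|-1)/2$.
\end{theorem}

\begin{lemma}\label{lem:complete}
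Every maximum weight matching $M$ is the set of paired edges of a certificate in which at most $3|M|$ vertices have a label other than $(0,0,0,0)$.
\end{lemma}

\begin{proof}
Take $y$, $\lam$ and $z$ from Theorem~\ref{thm:cm}. Since
\[
w(M)\le\sum_{uv\in M}\bigl(y_u+y_v+z(uv)\bigr)\le\sum_v y_v+\sum_{U\in\lam}z_U\frac{|U|-1}{2}=w(M),
\]
equality holds throughout. Thus $w(uv)=y_u+y_v+z(uv)$ on $M$, unmatched vertices have $y_v=0$, and each $U\in\lam$ contains $(|U|-1)/2$ edges of $M$. So exactly one vertex of $U$ is not matched within $U$. Call it the \emph{base} of $U$.

Each $U\in\lam$ can be ordered so that every member of $\lam$ contained in $U$, including $U$ itself, is an interval that starts at its base. To see this, split $U$ into its maximal proper subsets in $\lam$ and the leftover single vertices. Order each part by induction and concatenate the parts, beginning with the one that holds the base of $U$. That vertex is not matched within its part, so it comes first.

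List the maximal members of $\lam$ one after another in these orders, followed by the remaining matched vertices. Give the listed vertices positions $1,2,\dots$, and give all others position $0$. Let $m_v$ be the mate of $v$ in $M$, or $0$ if $v$ is unmatched. Keep the potentials $y_v$, and set
\[
h_x=\sum\{z_U: U\in\lam,\ x\in U,\ x\text{ is not the base of }U\}.
\]

A set $U$ contributes to $h_x$ exactly when $x$ is matched within $U$. Hence $h_x=0$ for unmatched $x$, and $h_u=h_v=z(uv)$ for $uv\in M$. It follows that the paired edges are those of $M$, that (C1) holds, and that potentials and heights are at most $W$. Next, let an edge $uv$ span $x$. Any $U\in\lam$ containing $u$ and $v$ is an interval, so it contains $x$, and $x$ is not its first vertex. Thus $h_x\ge z(uv)$, which gives (C2).

An unmatched vertex with a nonzero label is the base of a maximal member of $\lam$. These members are disjoint and each contains an edge of $M$. So there are at most $|M|$ such vertices, in addition to the $2|M|$ matched ones.
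\end{proof}

\paragraph*{An Example.}
In the complete graph on $[9]$, give weight $2$ to the edges of the triangles $123$, $456$ and $789$, and weight $1$ to the rest. The natural order, zero potentials, heights $0,2,2,1,2,2,1,2,2$ and paired edges $23,56,89,47$ form a certificate of value $7$.

No disjoint union of chains gives an optimal dual here. Every vertex is missed by some optimal matching and every edge is used by one, so an optimal dual has $y=0$ and $z(uv)=w(uv)$ on all edges. A laminar family that covers every pair contains $[9]$, whose dual weight is at most $1$. Each triangle edge therefore lies in a smaller member. If the smaller members formed a chain, the largest of them would contain all nine vertices, which is impossible.

\section{SIP for Maximum-Weight Matching in General Graphs}

Let $A$ be the set of records $(u,v,w,0,0)$ of the edges of the graph. For a labeling, let $B$ be the set of the $n$ records $(v,m_v,\pi_v,y_v,h_v)$. We define $\varphi$ on an edge record $(u,v,w,0,0)$ followed by three vertex records. Its value is $0$ unless the first two vertex records are those of $u$ and $v$, in this order. In that case, with $x$ the vertex of the third record,
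\[
\varphi=2\cdot\mathbf 1\bigl[\,x=v\text{ and }uv\text{ is paired}\,\bigr]-\mathbf 1\bigl[\,uv\text{ spans }x\text{ and }w>y_u+y_v+h_x\,\bigr].
\]
On all other inputs $\varphi$ is $0$. The value is found from the four records alone by a constant number of additions and comparisons, so $\varphi$ is computable in $O(\log n)$ space.

\paragraph*{The Protocol.}
The parties use \tuplesum\ with this $\varphi$ and the four sets $A,B,B,B$.
\begin{enumerate}
\item \Ver\ reads the input stream, which presents $A$.
\item \Pro\ sends the records of the vertices with nonzero labels, in strictly increasing order of $v\in[n]$. \Ver\ rejects if the order is violated or a field is out of range. It inserts each record into $B$, and inserts $(v,0,0,0,0)$ for each vertex $v$ that is skipped. Meanwhile it computes the number $K$ of active vertices and the sum $D=\sum_v(y_v+h_v/2)$.
\item The parties verify the claim $\sum_{A\times B\times B\times B}\varphi=K$. If it is accepted, \Ver\ outputs $D$.
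\end{enumerate}

\begin{theorem}\label{thm:main}
Maximum weight matching in a dynamic stream, on a general graph with $n$ vertices and polynomially bounded weights, has a SIP with $O(\log n)$ rounds and cost $(\log^2n,\ (\rho+\log n)\log n)$. More generally, for every integer $1\le\gamma\le\lceil\log n\rceil$ it has a SIP with $O(\gamma)$ rounds and cost
\[
\bigl(\gamma\log n,\ (\rho+\gamma n^{1/\gamma})\log n\bigr).
\]
Completeness is perfect and the soundness error is at most $1/n^2$. The protocol certifies both the optimal weight and a matching, listed by the prover, that attains it.
\end{theorem}

\begin{proof}
Any message that passes Step 2 defines a labeling, and $B$ holds exactly one record for each vertex. Let $M$ be the set of paired edges, and let $F$ be the number of pairs $(uv,x)$ that violate (C2). By the definition of $\varphi$,
\[
\sum_{A\times B\times B\times B}\varphi\ =\ 2|M|-F.
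\]
Both ends of a paired edge are active, so $2|M|\le K$, with equality exactly when (C1) holds. Hence the claim in Step 3 is true if and only if the labeling is a certificate.

If the labeling is not a certificate, Lemma~\ref{lem:tuple} shows that \Ver\ accepts with probability at most $1/n^2$. If it is one, then by Lemma~\ref{lem:sound} the listed mates form a maximum weight matching, of weight $D$. By Lemma~\ref{lem:complete}, an honest prover can send a certificate using at most $3\rho$ records, and is then always accepted.

Step 2 adds $O(\rho\log n)$ bits of communication and $O(\log n)$ bits of space to the cost in Lemma~\ref{lem:tuple}. This proves the general bound. Taking $\gamma=\lceil\log n\rceil$ gives the first row of Table~\ref{tab:results}, and taking $\gamma$ constant gives the second.
\end{proof}

\paragraph*{Verifier Time.}
The theorem does not concern running time, but the verifier is also fast when $\gamma=\lceil\log n\rceil$, so that $q=2$. Each edge update touches one record and costs $O(\log n)$ field operations. So does each label, if we start $B$ with all $n$ zero labels and let each listed vertex replace its own.

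This leaves two values that do not depend on the input: $\tilde\varphi(r)$ and the extension of the initial set $B$. Both underlying functions are determined by a constant number of comparisons among sums of fields and constants. Each is therefore computed by a constant-width branching program that reads the $j$th bits of all fields at step $j$. Carrying one field element per state through the program evaluates its multilinear extension in $O(\log n)$ field operations, a device used in \cite{HR}.

\section{Discussion and Future Directions}

Once matching duality is written as a condition on a constant number of records, the streaming protocol is generic. Other problems with laminar duals may admit similar certificates. Our condition (C2) refers to a third vertex, which need not be adjacent to the edge. This costs nothing in a SIP, but it matters in distributed certification, and we leave open whether $O(\log n)$-bit labels can certify a maximum weight matching using only the labels of neighbors.

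\end{document}
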